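\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\bX}{\mathcal X}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Displacing torus fibers of toric orbifolds]{Displacing Lagrangian torus fibers near the singular points of symplectic toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulk deformation by twisted sectors gives a sufficient condition for a torus fiber of a toric orbifold to be non-displaceable. We prove the converse near a singular point in dimension four, and on the whole of the local model $\C^2/G$, unless an end of the resolution chain is a curve of odd self-intersection next to a $(-2)$-curve. In that case we prove the converse outside an explicit thin wedge. The proof uses a new displacement method, valid in every dimension, which reaches open sets of fibers missed by probes and extended probes. We also prove that all holomorphic orbi-discs with boundary on a torus fiber are Fredholm regular, as conjectured by Cho and Poddar.
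\end{abstract}
\maketitle

\section{Introduction}
Cho and Poddar \cite{CP} extended the Floer theory of toric fibers \cite{CO}, \cite{FOOO} to toric orbifolds. They showed that a fiber is non-displaceable whenever the leading term equation of a potential deformed by twisted sectors has a solution. Woodward \cite{Wo} and Wilson--Woodward \cite{WW} obtained a criterion of the same kind from quasimap Floer theory, which also allows deformations of energy zero. Both criteria produce open sets of non-displaceable fibers near orbifold points.

It is natural to ask whether the remaining fibers are displaceable (see \cite{ABM}, and \cite{KL} for manifolds). The standard tools in this direction are the probes of McDuff \cite{M} and the extended probes of Abreu, Borman and McDuff \cite{ABM}. As shown in \cite{ABM}, they leave open sets of fibers undecided even in the cyclic quotients of $\C^2$, which are the local models of the problem. In this paper we close this gap for all singular points outside one explicit family, and we close most of it for that family. The displacements take place in the orbifold itself, without stabilization.

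We now describe the setting. Let $\bX$ be a four-dimensional symplectic toric orbifold which is either compact or of the form $\C^2/G$, and let $P$ be its labeled moment polygon. Let $o$ be a vertex with edges $F$ and $F'$, whose primitive inward normals do not form a lattice basis. These normals are the ends of the Hirzebruch--Jung chain $v_0,\dots,v_{s+1}$, with $s\ge1$ and $v_0$ normal to $F$. Consecutive vectors of the chain form lattice bases, and
\[
v_{i-1}+v_{i+1}=E_iv_i,\qquad E_i\ge 2,\qquad i=1,\dots,s
\]
(see \cite[\S2.6]{Ful}). The numbers $-E_i$ are the self-intersections of the curves in the minimal resolution. The vectors $v_1,\dots,v_s$ index twisted sectors, and $\ell_i(u)=\langle u-o,v_i\rangle$ is the area of the corresponding basic orbi-disc.

Let $k-1\geq 0$ be the number of consecutive $2$'s that immediately follow $E_1$. To the edge $F$ we attach $E=E_1$, the function $r=\ell_0/\ell_1$, and the number
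\begin{equation}\label{rho}
\rho=\begin{cases}
\dfrac E2 & \text{if $E$ is even},\\[2mm]
\dfrac E2-\dfrac{k-1}{2(kE+1)} & \text{if $E$ is odd}.
\end{cases}
\end{equation}
Reading the chain backwards defines $E'$, $r'$ and $\rho'$ for $F'$. We call $F$ \emph{free} at $u\in\Int P$ if it has label one and $r(u)<E/2$, and similarly for $F'$.

\begin{theorem}\label{main}
There is a neighborhood $U$ of $o$ in $P$, equal to $P$ when $\bX=\C^2/G$, such that the following hold for $u\in U\cap\Int P$.
\begin{enumerate}
\item If neither $F$ nor $F'$ is free at $u$, then $L(u)$ is non-displaceable.
\item If $F$ has label one and $r(u)<\rho$, or if $F'$ has label one and $r'(u)<\rho'$, then $L(u)$ is displaceable.
\end{enumerate}
\end{theorem}

Part (1) is what the known criteria give near a vertex (compare \cite{CP}, \cite{WW}, \cite{ABM}). The new statement is (2). Call $F$ \emph{exceptional} if it has label one, $s\ge2$, $E_1$ is odd and $E_2=2$, and similarly for $F'$. Every other edge of label one has $\rho=E/2$, so we obtain a complete classification.

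\begin{corollary}\label{cor}
Suppose that neither edge at $o$ is exceptional. Then for $u\in U\cap\Int P$, the fiber $L(u)$ is displaceable if and only if $F$ or $F'$ is free at $u$.
\end{corollary}

For comparison, put $\sigma=[E_1,\dots,E_s]=E_1-1/(E_2-\cdots)$. Probes based on $F$ reach only the range $r<\max(1,\sigma/2)$, and extended probes add nothing in $\C^2/G$ \cite{ABM}. For $E\ge3$ and $s\ge2$ they thus miss the interval $\sigma/2\le r<E/2$. Theorem \ref{main} settles all of this interval if $F$ is not exceptional. If $F$ is exceptional, we do not know what happens for $\rho\le r<E/2$, a range whose length is less than $1/E$ times that of the former gap. We also make no claim of completeness far from the vertices of a compact polygon.

A probe rearranges the circle factor transverse to a facet while keeping the other moments fixed. We instead deform two copies of the fiber into graphs of closed one-forms and use the second angle as a time. The two circles concentrate their area in narrow clusters and move in turn, so that they can share a single gap. When $E$ is odd the clusters cannot be divided evenly, and one circle is lifted over a part of the other. The resulting criterion, Theorem \ref{probe}, holds in every dimension.

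In section \ref{sec:reg}, which is independent of the rest, we prove the regularity conjecture of \cite[\S8.2]{CP}.

As an illustration, let $\Z/7$ act on $\C^2$ by $(\zeta^2z_1,\zeta z_2)$. Corollary \ref{cor} says that a product torus is non-displaceable by invariant Hamiltonians exactly when
\[
\tfrac13\le |z_2|^2/|z_1|^2\le \tfrac32 .
\]
The ratios in $(\frac32,2]$ are not reached by probes. This example and $\BP(1,3,5)$ are discussed in section \ref{sec:ex}.

\medskip
{\bf Notation:}
The lattice of the torus is $N$, its dual is $M$, and $L(u)$ is the moment fiber over $u\in\Int P$. Angles take values in $S^1=\R/\Z$, so the moment map of $\C$ is $\pi|z|^2$. The stacky vector $\bb$ of a facet is its label times its primitive inward normal, and $\ell_{\bb}$ is the affine function of slope $\bb$ vanishing on that facet. We write $\Lambda$ for the Novikov field over $\C$, with variable $T$ and valuation $\mathfrak v$. Displacement is by compactly supported Hamiltonian isotopies.

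\section{Non-displaceable fibers near a vertex}
In this section we derive part (1) of Theorem \ref{main}. We use the following special case of the criterion of Wilson and Woodward, which covers both compact toric orbifolds and $\C^2/G$.

\begin{theorem}[{\cite[\S4]{WW}}]\label{ww}
Let $u\in\Int P$, and let $\sum_{v\in N}a_vY^v$ be a Laurent polynomial over $\Lambda$ with the following properties.
\begin{enumerate}
\item $\mathfrak v(a_{\bb})=\ell_{\bb}(u)$ for every stacky vector $\bb$.
\item For every other $v$ with $a_v\ne0$, we have $\mathfrak v(a_v)=\ell(u)$ for some affine function $\ell$ of slope $v$ which is non-negative on $P$ and positive on the image of the smooth locus.
\end{enumerate}
If $Y=1$ is a critical point, that is, if $\sum a_vv=0$, then $L(u)$ is non-displaceable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Choose $U$ so that $\ell_{\bb}>\max(\ell_0,\ell_1)$ on $U$ for every edge not containing $o$. We add up one polynomial for each edge, evaluating all affine functions at $u$. To $F$, with label $c$, we assign
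\[
T^{\ell_0}(Y^{v_0}-E_1Y^{v_1}+Y^{v_2})\ \text{ if }c=1,
\qquad
T^{c\ell_0}(Y^{cv_0}-cY^{v_0})\ \text{ if }c\ge2 ,
\]
and to $F'$ the analogous polynomial for the reversed chain. To any other edge, with stacky vector $\bb=n_0v_0+n_1v_1$, we assign $T^{\ell_{\bb}}(Y^{\bb}-n_0Y^{v_0}-n_1Y^{v_1})$. Each of these is critical at $Y=1$.

If $c=1$, then $r\ge E/2$ and $\ell_0+\ell_2=E\ell_1$ give $\ell_2\le\ell_0$ and $\ell_1\le\ell_0$. The same reasoning applies at $F'$. Hence every term with exponent $v_i$ has valuation at least $\ell_i(u)$. If $v_i$ is not a stacky vector, then $\ell_i$ vanishes on $P$ only at $o$ or along an edge of label at least two. Adding a non-negative constant to $\ell_i$ therefore gives condition (2). For a stacky vector $\bb$, the terms with exponent $\bb$ have least valuation $\ell_{\bb}(u)$, and all terms attaining it have coefficient $+1$. This gives condition (1).
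\end{proof}

\section{Displacement by a pair of closed one-forms}
In this section we work in the model space $W=\C\times S^1\times\R$, with coordinates $(z,\theta,y)$. We write $z=\sqrt{x/\pi}\,e^{2\pi it}$, so that
\[
\omega=dx\wedge dt+dy\wedge d\theta
\]
and the moment map is $\mu=(x,y)$. Fix a convex, relatively open subset $Q$ of the half plane $\{x\ge0\}$, and put $W_Q=\mu^{-1}(Q)$. To \emph{move} a compact set will mean to apply a Hamiltonian isotopy with compact support in $W_Q$. By cutting off, it is enough to define the Hamiltonian near the trace of the set, provided that this trace is a compact subset of $W_Q$.

\subsection{Graphs of one-forms}
We identify the covector $a\,dt+b\,d\theta$ on $T^2$ with $(a,b)\in\R^2$. For a smooth one-form $\eta$, let $K(\eta)\subset\R^2$ be its set of values. If $\eta$ is closed, its class $[\eta]\in\R^2$ is its mean value. If $\eta=a\,dt+b\,d\theta$ with $a\ge0$, we define the compact set
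\[
\Gamma(\eta)=\Big\{\big(\sqrt{a(t,\theta)/\pi}\;e^{2\pi it},\ \theta,\ b(t,\theta)\big)\ \Big|\ (t,\theta)\in T^2\Big\}\subset W .
\]
It need not be a submanifold where $a$ vanishes.

\begin{lemma}\label{graph}
Let $\eta$ be closed with $K(\eta)\subset Q$, and suppose that $u=[\eta]$ has positive first coordinate. Then $L(u)$ can be moved into any neighborhood of $\Gamma(\eta)$.
\end{lemma}
\begin{proof}
Write $\eta=u+df$. For $0\le \lambda<1$, the form $u+\lambda\,df$ takes values in $Q\cap\{x>0\}$ by convexity. Up to sign, the Hamiltonian $f(t,\theta)$ on $\{z\neq0\}$ carries $L(u)=\Gamma(u)$ to $\Gamma(u+\lambda\,df)$ in time $\lambda$. These graphs converge uniformly to $\Gamma(\eta)$ as $\lambda\to1$.
\end{proof}

\subsection{Separating two graphs}
A \emph{band} is a closed annulus
\[
S=\{\tau_-(\theta)\le t\le\tau_+(\theta)\}\subset T^2,
\]
where $\tau_\pm:S^1\to\R$ are smooth and $0<\tau_+-\tau_-<1$.

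\begin{prop}\label{pair}
Let $\eta_1,\eta_2$ be closed one-forms on $T^2$ in the same class $u$, whose first coordinate is positive. Let $h$ be a smooth function on a band $S$. Assume that
\begin{enumerate}
\item $\eta_1(\partial_t)=0$ outside $S$,
\item $\eta_2(\partial_t)=\partial_th$ on $S$,
\item $K(\eta_1)$, $K(\eta_2)$ and the Minkowski sum $K(\eta_1)+K(dh)$ lie in $Q$.
\end{enumerate}
Then $L(u)$ is displaceable in $W_Q$.
\end{prop}
\begin{proof}
Let $V\subset W$ be the open set where $z\ne0$ and $(t,\theta)\in\Int S$. We first push $\Gamma(\eta_1)$ into $V$. Put $\tau=(\tau_-+\tau_+)/2$. Up to sign, the flow of the Hamiltonian $\operatorname{Im}(ze^{-2\pi i\tau(\theta)})$ preserves $\theta$ and sends $z$ to $z+\lambda e^{2\pi i\tau(\theta)}$ in time $\lambda$. By (1), a point of $\Gamma(\eta_1)$ has its $z$-coordinate in the closed sector with axis $e^{2\pi i\tau(\theta)}$ and half angle $\pi(\tau_+-\tau_-)<\pi$. Any positive translation along the axis maps such a sector, including its vertex, into its interior. So the flow takes $\Gamma(\eta_1)$ into $V$ in arbitrarily short time. Together with Lemma \ref{graph}, this moves $L(u)$ to a torus $L_1\subset V$ such that $\mu(L_1)$ lies in a prescribed neighborhood of $K(\eta_1)$.

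Next we regard $h(t,\theta)$ as a Hamiltonian on $V$. Up to sign, its flow preserves $(t,\theta)$ and adds $\lambda\,dh(t,\theta)$ to $(x,y)$. By (2) and (3) we have $\partial_th\ge0$, so the flow exists for all $\lambda\ge0$ and does not decrease $x$. By (3) and convexity, $Q$ contains the compact set $K(\eta_1)+[0,1]\cdot K(dh)$. If the neighborhood above was small enough, the trace of $L_1$ for $0\le \lambda\le1$ thus stays in $W_Q$. We have moved $L(u)$ to a torus
\[
L_1'\subset V\cap\{x>\partial_th(t,\theta)\}.
\]

By (2), every point of $\Gamma(\eta_2)\cap V$ satisfies $x=\partial_th(t,\theta)$. Hence the compact sets $L_1'$ and $\Gamma(\eta_2)$ are disjoint. By Lemma \ref{graph}, we can also move $L(u)$ to a torus disjoint from $L_1'$. Composing this isotopy with the inverse of the first one displaces $L(u)$.
\end{proof}

\section{Construction of the one-forms}
In this section we construct forms with values in the sector $0\le x\le\sigma y$, where $\sigma>1$ is any real number. For $B>0$, consider the parallelogram
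\[
\Pi(\sigma,B)=\{a(0,1)+b(\sigma,1)\mid 0<a<3,\ 0\le b<B\},
\]
which is convex and relatively open in $\{x\ge0\}$.

\subsection{Reduction to measures on the line}
\begin{prop}\label{meas}
Let $j\ge1$ be an integer, let $0\le m<1$, and let $0<\eps\le\frac14$ satisfy $j+2\eps<\sigma$. Put $A=j(1-m)$. Suppose that $\nu$ and $\kappa$ are non-negative measures on $\R$ such that
\begin{enumerate}
\item[(a)] $\nu$ is $\sigma$-periodic with mass $A$ per period, and $\kappa$ is $1$-periodic with mass $m$ per period,
\item[(b)] $\nu((q-1,q])\le1$ for all $q\in\R$,
\item[(c)] $\nu=\kappa$ on the open interval $(-2\eps,j+2\eps)$.
\end{enumerate}
Then for $0<r<A$, the fiber $L(r,1)$ is displaceable in $W_Q$ with $Q=\Pi(\sigma,1/\eps)$.
\end{prop}
\begin{proof}
Let $\nu_1$ be the $\sigma$-periodic measure with atoms of mass $1-m$ at $0,1,\dots,j-1$ modulo $\sigma$, and let $\nu_2=\nu$. Put $\alpha_1=1-m$ and $\alpha_2=1$. The atoms of $\nu_1$ are at least a unit apart, so $\nu_i((q-1,q])\le\alpha_i$ for $i=1,2$.

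Choose a smooth function $0\le\beta\le1/\eps$ of integral one, supported in $(-\eps,\eps)$. Let $g_1,g_2,g$ be primitives of $\nu_1*\beta$, $\nu_2*\beta$, $\kappa*\beta$. Then
\begin{equation}\label{g}
\begin{gathered}
g_i(q+\sigma)=g_i(q)+A,\qquad 0\le g_i(q)-g_i(q-1)\le\alpha_i,\qquad 0\le g_i'\le\alpha_i/\eps,\\
g(q+1)=g(q)+m,\qquad 0\le g'\le m/\eps .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{supp}
\operatorname{supp}g_1'\subset(-\eps,j-1+\eps)+\sigma\Z,
\qquad g_2'=g'\ \text{ on }[-\eps,j+\eps].
\end{equation}

On the universal cover of $T^2$ we use the coordinates $p=\theta$ and $q=\theta+\sigma t$. The deck group is generated by the translations $(1,1)$ and $(0,\sigma)$ of $(p,q)$, and
\[
dp=(0,1),\qquad dq=(\sigma,1),\qquad \partial_t=\sigma\partial_q .
\]
Choose smooth non-decreasing functions $\chi_+,\chi_1,\chi_-,\chi_2$ from $[0,1]$ onto $[0,1]$, whose derivatives are supported in
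\[
(0,\tfrac1{10}),\qquad(\tfrac1{10},\tfrac12),\qquad(\tfrac12,\tfrac35),\qquad(\tfrac35,1)
\]
respectively, with $\chi_1',\chi_2'\le3$. For $0\le p\le1$, define
\begin{gather*}
f_i(p,q)=(1-\chi_i(p))\,g_i(q)+\chi_i(p)\,\big(g_i(q-1)+\alpha_i\big),\\
q_-(p)=-\eps+\chi_-(p),\qquad q_+(p)=j-1+\eps+\chi_+(p).
\end{gather*}
These extend smoothly to all $p$ by the rules $f_i(p+1,q+1)=f_i(p,q)+\alpha_i$ and $q_\pm(p+1)=q_\pm(p)+1$. Also $f_i(p,q+\sigma)=f_i(p,q)+A$. Hence
\[
\eta_1=df_1+m\,dp,\qquad \eta_2=df_2
\]
are closed forms on $T^2$ in the class $(A,1)$.

Since $\chi_+\ge\chi_-$, we have $0<q_+-q_-\le j+2\eps<\sigma$. So the strip $\widetilde S=\{q_-(p)\le q\le q_+(p)\}$ projects to a band $S$, with $\tau_\pm=(q_\pm-p)/\sigma$. The function $h=g(q)-mp$ on $\widetilde S$ is invariant under $(1,1)$ and descends to $S$. We check the conditions of Proposition \ref{pair}, for which we may assume $0\le p\le1$. We have
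\begin{align*}
\partial_qf_i&=(1-\chi_i)\,g_i'(q)+\chi_i\,g_i'(q-1),\\
\partial_pf_i&=\chi_i'\,\big(\alpha_i-g_i(q)+g_i(q-1)\big).
\end{align*}

(1) If the first term of $\partial_qf_1$ is non-zero, then $\chi_1<1$, so $\chi_-=0$. By \eqref{supp}, $q$ then lies modulo $\sigma$ in $(-\eps,j-1+\eps)\subset(q_-,q_+)$. If the second term is non-zero, then $\chi_1>0$, so $\chi_+=1$, and $q$ lies modulo $\sigma$ in $(1-\eps,j+\eps)\subset(q_-,q_+)$. Thus $\eta_1(\partial_t)=0$ outside $S$.

(2) On $\widetilde S$ we have $q\in[-\eps,j+\eps]$. If $\chi_2>0$, then $\chi_-=1$, so $q-1$ lies in this interval as well. By \eqref{supp} and the periodicity of $g'$, we get $\partial_qf_2=g'(q)=\partial_qh$.

(3) By \eqref{g}, $0\le\partial_pf_i\le3\alpha_i$ and $0\le\partial_qf_i\le\alpha_i/\eps$. Hence $K(\eta_1)$ and $K(\eta_2)$ lie in the closure $\overline Q$. A point of $K(\eta_1)+K(dh)$ is a value of $df_1$ plus a value of $g'\,dq$. Since $\alpha_1+m=1$, it also lies in $\overline Q$.

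Finally, put $\lambda=r/A<1$. Replace $\eta_i$ by $\lambda\eta_i+(1-\lambda)\,dp$ and $h$ by $\lambda h$. Conditions (1) and (2) persist, and the class becomes $(r,1)$. The three sets in (3) are contracted towards the point $(0,1)$ by the factor $\lambda$, so they now lie in $Q$. Proposition \ref{pair} applies.
\end{proof}

\subsection{Choice of the measures}
For real $\sigma>1$, put
\begin{equation}\label{Ek}
E=\lceil\sigma\rceil,\qquad k=\Big\lfloor\frac1{\sigma-E+1}\Big\rfloor,\qquad
\gamma=\begin{cases}\sigma-E+1&\text{if $E$ is even},\\ \sigma-E+1-\frac1{k+1}&\text{if $E$ is odd},\end{cases}
\end{equation}
and define $\rho(\sigma)$ by \eqref{rho}. Then $0<\gamma\le1$. For odd $E$ we have $\gamma\le\frac1k-\frac1{k+1}\le\frac1{k+1}$. We write $\Pi_\sigma=\Pi(\sigma,4/\gamma)$.

\begin{prop}\label{model}
For $0<r<\rho(\sigma)$, the fiber $L(r,1)$ is displaceable in $W_{\Pi_\sigma}$.
\end{prop}
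\begin{proof}
We apply Proposition \ref{meas} with $j=\lceil E/2\rceil$ and $\eps=\gamma/4$. Since $j\le E-1$, we have $j+2\eps<\sigma$.

Suppose that $E=2j$. Take $m=0$ and $\kappa=0$. Let $\nu$ have unit atoms at $l+2\eps$ modulo $\sigma$, for $l=j,\dots,E-1$. The last of these is at $\sigma-2\eps$, so there is no atom in $(-2\eps,j+2\eps)$. The atoms are at least a unit apart, and there are $j$ of them per period. So (a)--(c) hold with $A=E/2$.

Suppose that $E=2j-1$. Put
\[
\delta=\frac1{kE+1},\qquad m=k\delta,\qquad\text{so that}\qquad 1-m=(k(E-1)+1)\,\delta .
\]
Let $\kappa$ have an atom of mass $\delta$ at $i/(k+1)$ for every integer $i$ not divisible by $k+1$. For $i=1,\dots,(E-1)(k+1)+1$, let $\nu$ have an atom of mass $w_i$ at $q_i$ modulo $\sigma$, where
\[
q_i=\begin{cases}\frac i{k+1}&\text{if } i<j(k+1),\\[1mm] \frac i{k+1}+2\eps&\text{if } i\ge j(k+1),\end{cases}
\qquad
w_i=\begin{cases}\delta&\text{if }(k+1)\nmid i,\\ 0&\text{if } i=l(k+1),\ l<j,\\ 1-m&\text{if } i=l(k+1),\ l\ge j.\end{cases}
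\]

One period contains $k(E-1)+1$ atoms of the first kind, of total mass $1-m$, and $E-j=j-1$ atoms of the third kind. This gives (a).

The last point $q_i$ equals $\sigma-2\eps$. Hence consecutive points of the periodic sequence are at least $1/(k+1)$ apart, and a half-open unit interval contains at most $k+1$ of them. Two points with index divisible by $k+1$ are separated by at least $k$ other points, also across the end of a period, so the interval contains at most one such point. Its mass is therefore at most $k\delta+\max(1-m,\delta)=1$. This gives (b).

In $(-2\eps,j+2\eps)$, the measure $\nu$ has exactly the atoms of $\kappa$ that lie in $(0,j)$. Since $2\eps<1/(k+1)$, $\kappa$ has no other atoms there. This gives (c). Finally,
\[
A=\frac{(E+1)(k(E-1)+1)}{2(kE+1)}=\frac E2-\frac{k-1}{2(kE+1)}=\rho(\sigma).\qedhere
\]
\end{proof}

In the even case, two chains of $j$ unit masses fit as soon as $\sigma>2j-1$. This saving of one unit is modeled on the rotation numbers of products of circle homeomorphisms, as studied by Jankins--Neumann \cite{JN} and Calegari--Walker \cite{CW}.

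\section{Displaceable fibers of toric orbifolds}
We now transplant Proposition \ref{model} into a toric orbifold.

\begin{theorem}\label{probe}
Let $\bX$ be a symplectic toric orbifold of dimension $2n\geq4$, and let $F$ be a facet with label one and primitive inward normal $v$. Let $\xi,\xi'\in M$ satisfy $\langle\xi,v\rangle=1$ and $\langle\xi',v\rangle=0$, with $\xi'$ primitive. Let $o\in F$, $\sigma>1$ and $y_0>0$, and suppose that
\[
\{o+x\xi+y\xi'\mid (x,y)\in y_0\Pi_\sigma\}\subset\Int P\cup\Int F .
\]
Then $L(o+x_0\xi+y_0\xi')$ is displaceable for $0<x_0<\rho(\sigma)\,y_0$.
\end{theorem}
\begin{proof}
The map $(z,\theta,y)\mapsto(\sqrt{y_0}\,z,\theta,y_0y)$ multiplies $\omega$ by a constant. So by Proposition \ref{model}, some Hamiltonian $H$ with compact support in $W_{y_0\Pi_\sigma}$ displaces $L(x_0,y_0)$.

Complete $\xi'$ to a basis of $v^\perp\cap M$. Together with $\xi$ this is a basis of $M$, and it gives affine coordinates $(x,y,y')$ centered at $o$, with $y'\in\R^{n-2}$. Since $F$ has label one, the construction of $\bX$ from $P$ \cite{LT} identifies the part of $\bX$ over $\Int P\cup\Int F$ with the part of $W\times T^*T^{n-2}$ over the same set. Multiply $H$ by a function of $y'$ which equals one near $0$ and has sufficiently small support. The product is compactly supported in this part of $\bX$. Its flow preserves $y'$ and displaces $L(x_0,y_0)\times T^{n-2}$.
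\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By symmetry it suffices to treat $F$. Let $\xi,\xi'$ be the basis dual to $v_0,v_1$, so that $x=\ell_0$ and $y=\ell_1$. The vector $v_{s+1}$ is a positive multiple of $\sigma v_1-v_0$, where $\sigma=[E_1,\dots,E_s]>1$. Thus $P$ agrees near $o$ with the sector $0\le x\le\sigma y$.

The continued fraction consisting of $E_1$ followed by $l-1$ twos equals $E_1-1+1/l$. After its first $k$ entries, our continued fraction either stops or has a tail greater than $2$. Therefore
\[
E_1-1+\frac1{k+1}<\sigma\le E_1-1+\frac1k .
\]
So the numbers $E$ and $k$ of \eqref{Ek} are those of the introduction, and $\rho(\sigma)=\rho$.

The set $\Pi_\sigma$ is bounded and contained in $\{0\le x<\sigma y\}$. Hence the hypothesis of Theorem \ref{probe} holds for all small $y_0$, and for all $y_0$ if $\bX=\C^2/G$. Shrinking $U$ in the compact case completes the proof.
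\end{proof}

\section{Fredholm regularity}\label{sec:reg}
Regularity of holomorphic discs was proved in \cite{CO} for toric manifolds, and in \cite{CP} for orbi-discs with at most one orbifold point. We remove this restriction by using the vector fields of the action. This device is familiar from homogeneous Lagrangians \cite{EL}. See \cite{VW} for a related statement on spheres in toric orbifolds.

\begin{theorem}
Let $\bX$ be a compact symplectic toric orbifold of dimension $2n$, with its standard complex structure. Every holomorphic orbi-disc $w$ with boundary on a fiber $L$, and with any number of interior orbifold points, is Fredholm regular.
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the sheaf on the underlying disc of holomorphic sections of $w^*T\bX$ which are invariant in the uniformizing charts and tangent to $L$ along the boundary. As in \cite[\S8]{CP}, regularity means that $H^1(\mathcal E)=0$. Let $\mathcal O_\R$ be the sheaf of holomorphic functions which are real on the boundary. Then $H^1(\mathcal O_\R)=0$, since the equation $\overline\partial f=\phi$ can always be solved on the disc with $f$ real on the boundary.

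The generators $X_1,\dots,X_n$ of the torus action are holomorphic vector fields on $\bX$. They form a complex frame away from the toric divisors, and a real frame of $TL$. So the map
\[
\mathcal O_\R^{\,n}\to\mathcal E,\qquad (f_1,\dots,f_n)\mapsto\sum f_i\,w^*X_i,
\]
is an isomorphism away from the orbifold points and the preimage of the divisors. These form a finite set of interior points. Hence the map is injective, and its cokernel has finite support and vanishing $H^1$. The long exact sequence gives $H^1(\mathcal E)=0$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Cyclic quotients of $\C^2$}
Let $0<a<d$ be coprime, and let $\Z/d$ act by $(\zeta^az_1,\zeta z_2)$. For the edge $z_1=0$ we have $v_0=(1,0)$, $v_1=(a,1)/d$ and $\sigma=d/a$. Writing $R=|z_2|^2/|z_1|^2$, we get $r=d/(a+R)$. So this edge is free exactly when
\[
R>\frac{2d}{\lceil d/a\rceil}-a .
\]
For the other edge, replace $R$ by $1/R$ and $a$ by its inverse modulo $d$.

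For $7/2=[4,2]$, Corollary \ref{cor} gives the example of the introduction. For $8/3=[3,3]$, it shows that the non-displaceable fibers are exactly those with $\frac37\le R\le\frac73$, whereas probes require $R>3$ or $R<\frac13$.

\subsection{The weighted projective plane $\BP(1,3,5)$}
In the coordinates $(u_1,u_2)$ of \cite[\S15.5]{CP}, put $x=1-3u_1-5u_2$ and $y=\frac35-u_1-2u_2$. The moment triangle becomes
\[
0\le x\le\tfrac52y,\qquad y\le\tfrac35+\tfrac x3 ,
\]
with the point of order five at the origin. Here $\sigma=5/2=[3,2]$, so the edge $x=0$ is exceptional, with $k=2$, $\gamma=\frac16$ and $\rho=\frac{10}7$. Near the origin, the fibers with $\frac32\le x/y\le2$ are non-displaceable, and probes displace those with $x/y<\frac54$ or $x/y>2$.

On $y_0\Pi_\sigma$ we have $y-x/3<7y_0$. Theorem \ref{probe} therefore also displaces all fibers with
\[
\tfrac54\le x/y<\tfrac{10}7,\qquad y\le\tfrac3{35}.
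\]
Near this vertex, only the wedge $\frac{10}7\le x/y<\frac32$ remains undecided.

\end{document}
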